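\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\dip}{\operatorname{div}'}
\newcommand{\curl}{\operatorname{curl}'}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Transonic shocks in ducts with friction]
{A short proof of the stability of transonic shocks\\ in three-dimensional ducts with friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

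\begin{abstract}
A theorem of Yuan and Zhao says that transonic shocks of the steady three-dimensional Euler system with friction in a straight duct are stable under perturbations of the incoming flow and the back pressure. We give a short proof. In coordinates that follow the streamlines from the shock-front, the Euler system is a smooth map between suitable H\"older spaces. Up to a compact operator, its linearization is inverted by solving one Dirichlet problem and one Poisson equation. No decomposition of the nonlinear system and no Venttsel problem is needed. The proof gives one more derivative of the subsonic velocity, and an explicit S-Condition that is necessary as well as sufficient. Two hypotheses of the original statement have to be corrected, and we show that it is false without these corrections.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

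A supersonic stream that enters a duct against a high back pressure is slowed to subsonic speed by a nearly normal shock. The multidimensional stability of such shocks has been studied intensively since the work of Chen and Feldman \cite{CF} on potential flows. For the Euler system in a straight frictionless duct, the position of the shock is undetermined and the back pressure can be prescribed only up to a constant \cite{CY08}. This degeneracy is removed by a widening of the nozzle \cite{LXY13,LXY16,WX} or by an external force \cite{WZZ}. Yuan and Zhao \cite{YZ} found that friction removes it too. The purpose of this paper is to give a simpler proof of their theorem.

The difficulty is that the front is free and the subsonic Euler system is partly elliptic and partly hyperbolic. Its transport operators depend on the unknown velocity, so a direct use of the implicit function theorem loses a derivative. Two ways around this have been used for fully three-dimensional shocks. The first \cite{CY08,CY13,LXY16,YZ} replaces the system by transport equations and a second-order equation for the pressure. In \cite{YZ} it leads to a nonlocal Venttsel problem and a div-curl system on the front. The second is the deformation-curl method of Weng and Xin \cite{WX}; see \cite{WZZ,WY,ZZ} for recent applications. It uses a transport equation for the vorticity and an enlarged div-curl system, with an auxiliary unknown that must be shown to vanish at the fixed point. Both methods decompose the nonlinear equations and jump conditions, and estimate each piece through an iteration.

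We instead straighten the streamlines and keep the equations in first-order form. The two transverse momentum equations then consist of terms whose curl, integrated along the streamlines, is one derivative smoother than expected (Lemma \ref{lem23}). We build this property into the target space. The problem is then given by a smooth map, so no nonlinear remainder has to be computed. The linearized operator is Fredholm of index zero (Lemma \ref{lem31}), and its kernel is found by separating variables.

Several ingredients come from earlier work. Streamline coordinates were used for two-dimensional and axisymmetric shocks in \cite{LXY13,WXX}. That Lagrangian variables can remove a loss of derivatives is the idea of Ebin and Marsden \cite{EM}. The integration by parts in Lemma \ref{lem23} is a steady version of the computation behind Cauchy's invariants and Weber's formula (see \cite{BF}), which underlies the curl estimates of \cite{CS}. The linear equations for the pressure and the front, and the condition on Fourier modes, follow \cite{CY13,LXY16,YZ}. Equal regularity of pressure and velocity was obtained in \cite{WX} for cylindrical shocks. What we add is the functional setting that makes the three-dimensional problem smooth, and the explicit sharp form of the S-Condition.

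The problem and the main result are stated next. Section \ref{sec2} writes the problem as an equation in Banach spaces, Section \ref{sec3} treats its linearization, and Section \ref{sec4} completes the proof. The appendix, which is not used in the proof, justifies our two corrections to the statement in \cite{YZ}.

\subsection{The transonic shock problem}

Let $\T^2=\R^2/2\pi\Z^2$ and $\Omega=(0,L)\times\T^2$, with points $x=(x^0,x')$, entry $\Sigma_0=\{x^0=0\}$ and exit $\Sigma_1=\{x^0=L\}$. The gas is polytropic: $p=k_0e^{s/c_v}\rho^\gamma$, with $\gamma>1$ and $k_0,c_v>0$. Its velocity is $u=(u^0,u')$, and we put
\[
c^2=\frac{\gamma p}{\rho},\qquad h=\frac{c^2}{\gamma-1},\qquad E=\frac12|u|^2+h .
\]
With the friction force $\fb=(-\mu(u^0)^2,0,0)$, $\mu>0$, the equations are
\begin{equation}\label{euler}
\di(\rho u)=0,\qquad \di(\rho u\otimes u)+\nabla p=\rho\fb,\qquad \di(\rho Eu)=\rho\,\fb\cdot u .
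\end{equation}
We always have $u^0>0$, so $\rho$ and $u^0$ are smooth functions of the state $U=(p,s,E,u')$. The operators $\nabla'$, $\dip$, $\Delta'$ and $\curl v=\p_1v^2-\p_2v^1$ act in the two periodic variables. A dot denotes the derivative of a function of the axial variable alone.

For $\psi\in C^1(\T^2)$ let $S^\psi=\{x^0=\psi(x')\}$, and let $\Omega_\psi^-$ and $\Omega_\psi^+$ be the parts of $\Omega$ where $x^0<\psi$ and $x^0>\psi$. Brackets denote the downstream value on $S^\psi$ minus the upstream value.

\begin{definition}
A triple $(U^-,U^+;\psi)$ is a \emph{transonic shock solution} if $U^\pm$ are classical solutions of \eqref{euler} in $\Omega^\pm_\psi$, continuous up to the boundary, $U^-$ is supersonic, $U^+$ is subsonic, $[p]>0$, and the Rankine--Hugoniot conditions hold. In terms of the mass flux $J=\rho(u^0-u'\cdot\nabla'\psi)\neq0$, these are
\begin{equation}\label{RH}
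[J]=0,\qquad [Ju^0+p]=0,\qquad [E]=0,\qquad [Ju'-p\nabla'\psi]=0 .
\end{equation}
\end{definition}

\noindent\fbox{\parbox{0.96\textwidth}{Problem (T): Given a supersonic flow $U^-$ issuing from $\Sigma_0$ and a function $p_1$ on $\T^2$, find $\psi$ and $U^+$ such that $(U^-,U^+;\psi)$ is a transonic shock solution and $p^+=p_1$ on $\Sigma_1$.}}

\subsection{Main result}

A \emph{background solution} $U_b=(U_b^-,U_b^+;r_b)$ is a transonic shock solution that depends only on $x^0$, with $u'=0$ and $\psi\equiv r_b\in(0,L)$; see \cite{YZ0}. We write $p_b,\rho_b,c_b,h_b,E_b$ for the values belonging to $U_b^+$, and $u_b$, $u_b^-$ for the axial velocities behind and ahead of the shock. Put $t=u_b^2/c_b^2$, which is less than $1$ on $[r_b,L]$. By \eqref{euler}, the entropy and the mass flux $j=\rho_bu_b$ are constant, and
\begin{equation}\label{back}
\dot u_b=\frac{\mu t\,u_b}{1-t},\qquad \dot h_b=\frac{\dot p_b}{\rho_b}=-\frac{\mu u_b^2}{1-t},\qquad \dot t=\frac{\mu(\gamma+1)t^2}{1-t}.
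\end{equation}
Both $U_b^\pm$ extend smoothly a little beyond $r_b$. We fix $r_1\in(r_b,L)$ such that $U_b^-$ is supersonic on $[0,r_1]$, and set $\Omega^-=(0,r_1)\times\T^2$. Two constants, both evaluated at $x^0=r_b$, will occur:
\begin{equation}\label{K}
\kappa=u_b^--u_b>0,\qquad K=\frac{u_b^-u_b}{h_b}=\frac{\gamma-1}{\gamma+1}\big(2+(\gamma-1)t\big).
\end{equation}
The last equality is Prandtl's relation. All H\"older norms are taken up to the boundary.

\begin{theorem}\label{thm}
Let $U_b$ be a background solution, $\alpha\in(0,1)$, and $k\ge2$ an integer.

{\rm(i)} Suppose that $U_b$ satisfies the S-Condition of Definition \ref{defS}. Then there are positive constants $\varepsilon_0,\delta_0,C_*$, depending only on $U_b,\gamma,L,\alpha,k$, with the following property. If $U^-$ solves \eqref{euler} in $\Omega^-$ and
\begin{equation}\label{data}
\norm{U^--U_b^-}_{C^{k,\alpha}(\Omega^-)}+\norm{p_1-p_b(L)}_{C^{k,\alpha}(\T^2)}\le\varepsilon\le\varepsilon_0,
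\end{equation}
then Problem {\rm(T)} has a solution with
\begin{equation}\label{est}
\norm{\psi-r_b}_{C^{k+1,\alpha}(\T^2)}+\norm{U^+-U_b^+}_{C^{k,\alpha}(\Omega_\psi^+)}\le C_*\varepsilon .
\end{equation}
It is the only solution with
\begin{equation}\label{uniq}
\norm{\psi-r_b}_{C^{2,\alpha}(\T^2)}+\norm{U^+-U_b^+}_{C^{1,\alpha}(\Omega_\psi^+)}\le\delta_0 .
\end{equation}

{\rm(ii)} Suppose that the S-Condition fails. Then there are no constants $\varepsilon_0,C_*$ for which the existence statement in {\rm(i)} holds, even with $U^-=U_b^-$, smooth $p_1$, and the weaker norms of \eqref{uniq} in \eqref{est}.
\end{theorem}

\begin{remark}[Comparison with \cite{YZ}]
Theorem 1.1 of \cite{YZ} takes $p_1$ in $C^{3,\alpha}$. It bounds the perturbation of $\psi$ in $C^{4,\alpha}$, that of $p^+$ in $C^{3,\alpha}$, and those of the other components in $C^{2,\alpha}$ with traces on $S^\psi$ in $C^{3,\alpha}$. Uniqueness is stated in an $O(\varepsilon)$ neighborhood with one derivative less. The case $k=3$ of (i) contains all of this. Our hypotheses differ from the printed ones in two respects, described in the next two remarks.
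\end{remark}

\begin{remark}[The S-Condition]
As in \cite{YZ}, the condition says that no Fourier mode solves the homogeneous linearized problem. The coefficients printed in \cite{YZ} omit a first-order term on the front, and the printed condition does not imply stability (Appendix \ref{appS}). We therefore derive the coefficients anew. By (ii), part (i) covers \emph{every} background for which the conclusion of \cite[Theorem 1.1]{YZ} is true. The S-Condition holds whenever
\begin{equation}\label{D}
\mathcal D:=1-K-\frac{K}{\gamma+1}\Big(\frac1{t(r_b)}-\frac1{t(L)}\Big)
\end{equation}
is positive (Lemma \ref{lem33}).
\end{remark}

\begin{remark}[The supersonic flow]
The proof in \cite{YZ} starts from the bound $\norm{U^--U_b^-}_{C^4}\le C\varepsilon$, which is stronger than what \eqref{data} asks of $U^-$ for $k=3$. That bound is said there to follow from $C^4$-smallness of the entry data $U_0^-=U^-|_{\Sigma_0}$. This is false, because of focusing (Appendix \ref{appW}).

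The theory of symmetric hyperbolic systems \cite{Kato,BS} gives the following. If $N\ge3$ and $\varepsilon=\norm{U_0^--U_b^-(0)}_{H^N(\T^2)}$ is small, then $U^-$ exists in $\Omega^-$, and $\p_0^i(U^--U_b^-)$ is $O(\varepsilon)$ in $C([0,r_1];H^{N-i})$ for $0\le i\le N$. Any $C^1$ solution near $U_b^-$ in $\Omega_\psi^-$ with the same entry data coincides with $U^-$, provided $\nabla'\psi$ is small, since $S^\psi$ is then spacelike. By Sobolev's embedding, $U^--U_b^-=O(\varepsilon)$ in $C^{N-2,\alpha}$. Thus entry data that are merely $C^4$-small give a unique shock by the case $k=2$. Data small in $H^5$ give the case $k=3$, and data small in $H^6$ also give the $C^4$ bound on $U^-$.
\end{remark}

\section{Reformulation of Problem (T)}\label{sec2}

\subsection{The jump conditions}

Let $\hat U=(\hat p,\hat s,\hat E,v)$ be a perturbation of $U_b^+$. We associate with it the linear expressions
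\begin{equation}\label{vars}
\sigma=\frac{\hat s}{\gamma c_v},\qquad P=-\frac{(1-t)\hat p}{\rho_bu_b^2},\qquad B=\hat E-h_b\sigma,\qquad q=P-\sigma+\frac{B}{u_b^2}.
\end{equation}
Note that $(q,\sigma,P,v)$ determines $\hat U$. The equation of state gives
\begin{equation}\label{gibbs}
\frac{\dd\rho}{\rho}=\frac{\dd p}{\rho c^2}-\frac{\dd s}{\gamma c_v},\qquad \dd h=\frac{\dd p}{\rho}+\frac{h\,\dd s}{\gamma c_v}.
\end{equation}
Hence the first variations at $U_b^+$ in the direction $\hat U$ are
\begin{equation}\label{variations}
u_b\,\delta u^0=B-\frac{\hat p}{\rho_b},\qquad \delta(\rho u^0)=jq,\qquad \delta\big(\rho(u^0)^2+p\big)=ju_bq+\rho_bB .
\end{equation}

\begin{lemma}\label{lem21}
For $(U^+,U^-,\nabla'\psi)$ near $(U_b^+(r_b),U_b^-(r_b),0)$, the conditions \eqref{RH} are equivalent to $U^+=H(U^-,\nabla'\psi)$ with a smooth function $H$. The part of $H(U_b^-(r_b+\varphi),\xi)-U_b^+(r_b+\varphi)$ that is linear in $(\varphi,\xi)\in\R\times\R^2$ is the perturbation $\hat U$ with
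\begin{equation}\label{linRH}
q=0,\qquad \sigma=-\mu K\frac{\kappa\varphi}{u_b},\qquad P=\mu(1-K)\frac{\kappa\varphi}{u_b},\qquad v=\kappa\xi .
\end{equation}
\end{lemma}

\begin{proof}
Along both branches $U_b^\pm$, the axial derivatives of $\rho u^0$, $\rho(u^0)^2+p$ and $E$ are $0$, $-\mu ju^0$ and $-\mu(u^0)^2$. Also $[p]=j\kappa$ at $r_b$. Insert $U^-=U_b^-(r_b+\varphi)$, $U^+=U_b^+(r_b+\varphi)+\hat U$ and $\nabla'\psi=\xi$ in \eqref{RH}. By \eqref{variations}, the linear terms give
\begin{equation}\label{linRH0}
jq=0,\qquad ju_bq+\rho_bB=-\mu j\kappa\varphi,\qquad \hat E=-\mu\kappa(u_b^-+u_b)\varphi,\qquad jv=j\kappa\xi .
\end{equation}
So $B=-\mu\kappa u_b\varphi$ and $h_b\sigma=\hat E-B=-\mu\kappa u_b^-\varphi$, and \eqref{linRH} follows from \eqref{vars}. Taking $\varphi=0$ and $\xi=0$ shows that the differential of \eqref{RH} with respect to $U^+$ is invertible. The implicit function theorem gives $H$.
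\end{proof}

\subsection{Streamline coordinates}

Let $\M=[r_b,L]\times\T^2$, with points $y=(y^0,y')$ and ends $\M_0=\{y^0=r_b\}$, $\M_1=\{y^0=L\}$. Functions on $\T^2$ are also regarded as functions on $\M$. The operator
\[
If(y)=\int_{r_b}^{y^0}f(\tau,y')\,\dd\tau
\]
is bounded on every $C^{l,\alpha}(\M)$, $l\ge0$. In Sections \ref{sec2} and \ref{sec3}, $k$ is any integer $\ge1$. Our unknown is $V=(\hat U,\varphi)=(\hat p,\hat s,\hat E,v,\varphi)$ in the Banach space
\[
X_k=\big\{V:\ \hat U,\ \p_0\hat s,\ \p_0\hat E\in C^{k,\alpha}(\M),\quad \varphi\in C^{k+1,\alpha}(\T^2)\big\}.
\]
For small $V$ we define in turn $\psi=r_b+\varphi$,
\begin{equation}\label{Phi}
\begin{gathered}
\Phi^0=y^0+\frac{L-y^0}{L-r_b}\varphi(y'),\qquad U=U_b^+(\Phi^0)+\hat U,\\
\lambda=\frac{\p_0\Phi^0}{u^0},\qquad \Phi'=y'+I(\lambda u'),
\end{gathered}
\end{equation}
where $\rho$ and $u$ are those of the state $U$. Then $\Phi=(\Phi^0,\Phi')$ satisfies
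\begin{equation}\label{stream}
\p_0\Phi=\lambda u,\qquad \Phi(r_b,y')=(\psi(y'),y'),\qquad \Phi^0(L,y')=L .
\end{equation}
Thus $\Phi(\cdot,y')$ is to be the streamline that leaves the front at $(\psi(y'),y')$.

If $g$ is a smooth function, then $w\mapsto g(w)$ is a smooth map on $C^{l,\alpha}$, by Taylor's formula and the algebra property of this space. Therefore
\begin{equation}\label{smooth}
U,\ \rho,\ u,\ \lambda,\ \Phi-\mathrm{id},\ \p_0\Phi\in C^{k,\alpha}(\M)\ \text{ depend smoothly on } V\in X_k .
\end{equation}
With all derivatives taken in $y$, we put
\begin{align*}
\F_1&=\rho^{-1}\operatorname{tr}\big(D(\rho u)\,(D\Phi)^{-1}\big),\\
\F_2&=\sum_{i=0}^2\p_0u^i\,\nabla'\Phi^i+\frac\lambda\rho\nabla'p+\mu\lambda(u^0)^2\nabla'\Phi^0,\\
\F_3&=\p_0s,\qquad\qquad \F_4=\p_0E+\mu(u^0)^2\p_0\Phi^0 .
\end{align*}

\begin{lemma}\label{lem22}
{\rm(a)} If $V$ is small in $X_k$, then $\Phi$ is a $C^{k,\alpha}$ diffeomorphism of $\M$ onto $\overline{\Omega_\psi^+}$, and $U^+=U\circ\Phi^{-1}$ satisfies $\norm{U^+-U_b^+}_{C^{k,\alpha}}\le C\norm V_{X_k}$. It solves \eqref{euler} if and only if $\F_1,\dots,\F_4$ vanish.

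{\rm(b)} Let $U^+$ solve \eqref{euler} in $\Omega_\psi^+$, and let the left side $\delta$ of \eqref{uniq} be small. Then $(U^+,\psi)$ arises as in {\rm(a)} from some $V$ with $\norm V_{X_1}\le C\delta$.
\end{lemma}

\begin{proof}
(a) Extend $\Phi-\mathrm{id}$ to $\R\times\T^2$ so that it is independent of $y^0$ beyond each end of $\M$. It has a small Lipschitz constant, so $\Phi$ is a homeomorphism of $\R\times\T^2$. By \eqref{stream}, $\Phi$ maps $\{y^0<r_b\}$ onto $\{x^0<\psi\}$ and $\{y^0>L\}$ onto $\{x^0>L\}$. Hence it maps $\M$ onto $\overline{\Omega_\psi^+}$. Since $D\Phi$ is near the identity, $\Phi^{-1}$ is bounded in $C^{k,\alpha}$. The estimate follows from $U^+-U_b^+=\hat U\circ\Phi^{-1}$.

Let $D_u=u\cdot\nabla_x$ and $\mathcal R=D_uu+\rho^{-1}\nabla_xp-\fb$. The system \eqref{euler} says that $\di(\rho u)=0$, $\mathcal R=0$ and $D_uE=\fb\cdot u$. By \eqref{gibbs},
\[
D_uE-\fb\cdot u=u\cdot\mathcal R+\frac{h}{\gamma c_v}D_us .
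\]
The vectors $u,\p_1\Phi,\p_2\Phi$ form a basis of $\R^3$. So \eqref{euler} is equivalent to
\[
\di(\rho u)=0,\qquad (\mathcal R\cdot\p_1\Phi,\ \mathcal R\cdot\p_2\Phi)=0,\qquad D_us=0,\qquad D_uE-\fb\cdot u=0 .
\]
By \eqref{stream}, $\lambda D_u=\p/\p y^0$. The four left sides are therefore $\rho\F_1$, $\F_2/\lambda$, $\F_3/\lambda$ and $\F_4/\lambda$.

(b) Let $\varphi=\psi-r_b$, let $u$ be the velocity of $U^+$, and solve
\[
\p_0\Phi=\Big(1-\frac{\varphi(y')}{L-r_b}\Big)\frac{u}{u^0}(\Phi),\qquad \Phi(r_b,y')=(\psi(y'),y').
\]
These curves cannot return to $S^\psi$, where $J>0$. Their axial component is the function $\Phi^0$ of \eqref{Phi}, so they reach $\Sigma_1$ at $y^0=L$. The flow of a $C^{1,\alpha}$ vector field is $C^{1,\alpha}$, so $\Phi$ is bounded in $C^{1,\alpha}(\M)$. Hence $\hat U=(U^+-U_b^+)\circ\Phi$ is $O(\delta)$ in $C^{1,\alpha}$, and \eqref{Phi} holds. The transport equations for $s$ and $E$ give $\p_0\hat s=0$ and $\p_0\hat E=\mu\big(u_b(\Phi^0)^2-(u^0)^2\big)\p_0\Phi^0$. The latter is also $O(\delta)$ in $C^{1,\alpha}$.
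\end{proof}

\subsection{The transverse momentum equations}

The following lemma is the key to the proof. With derivatives understood as distributions, let
\[
Z_k=\big\{R\in C^{k-1,\alpha}(\M;\R^2):\ \curl IR\in C^{k-1,\alpha}(\M)\big\}.
\]
This is a Banach space under the sum of the two norms.

\begin{lemma}\label{lem23}
$\F_2$ is a smooth map from a neighborhood of $0$ in $X_k$ to $Z_k$.
\end{lemma}

\begin{proof}
Let $f,g\in C^{k,\alpha}(\M)$. The identity $\curl(f\nabla'g)=\p_1f\,\p_2g-\p_2f\,\p_1g$ holds for $C^1$ functions, by approximation. Since $I$ commutes with $\curl$, the bilinear map $(f,g)\mapsto f\nabla'g$ is bounded into $Z_k$. If moreover $\p_0g\in C^{k,\alpha}(\M)$, then
\[
I(\p_0f\,\nabla'g)=f\nabla'g-(f\nabla'g)|_{\M_0}-I(f\,\nabla'\p_0g).
\]
By the same identity, the curl of each term on the right lies in $C^{k-1,\alpha}$. So $(f,g)\mapsto\p_0f\,\nabla'g$ is also bounded into $Z_k$ when the norm of $g$ includes that of $\p_0g$. Finally, $u'\mapsto\p_0u'$ is bounded into $Z_k$, because $I\p_0u'=u'-u'|_{\M_0}$. Now write
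\[
\F_2=\p_0u'+\sum_{i=0}^2\p_0u^i\,\nabla'(\Phi^i-y^i)+\frac\lambda\rho\nabla'p+\mu\lambda(u^0)^2\nabla'\Phi^0 .
\]
Each term is of one of these three types, and \eqref{smooth} completes the proof.
\end{proof}

\subsection{Problem (T1)}

For a parameter $G=(W,w)\in C^{k,\alpha}(\T^2;\R^5\times\R)$, put
\[
\F_5=U|_{\M_0}-H\big(U_b^-(r_b+\varphi)+W,\nabla'\varphi\big),\qquad \F_6=\hat p|_{\M_1}-w .
\]
By \eqref{smooth} and Lemma \ref{lem23}, $\F=(\F_1,\dots,\F_6)$ is a smooth map of $(V,G)$ near $(0,0)$, with values in
\[
Y_k=C^{k-1,\alpha}(\M)\times Z_k\times C^{k,\alpha}(\M)^2\times C^{k,\alpha}(\T^2)^5\times C^{k,\alpha}(\T^2),
\]
and $\F(0,0)=0$. The data of Problem (T) enter only through
\begin{equation}\label{G}
\mathcal G(V)=\Big((U^--U_b^-)\circ\Phi|_{\M_0},\ \big(p_1-p_b(L)\big)\circ\Phi'|_{\M_1}\Big).
\end{equation}
The inequalities in the definition of a transonic shock solution persist near $U_b$. By Lemmas \ref{lem21} and \ref{lem22}, Problem (T) is therefore equivalent, near $U_b$, to the following one.

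\medskip
\noindent\fbox{\parbox{0.96\textwidth}{Problem (T1): Find a small $V$ such that $\F(V,\mathcal G(V))=0$.}}

\section{The linearized problem}\label{sec3}

Let $\cL=D_V\F(0,0):X_k\to Y_k$. If $\hat U=0$, then $U^+=U_b^+$ solves \eqref{euler} whatever $\varphi$ is. So $\varphi$ does not occur in $\cL_1,\dots,\cL_4$, and these may be computed with $\varphi=0$. The background value $(j,0,0)$ of $\rho u$ is constant, so the variation of $\Phi$ does not contribute to $\cL_1$. From \eqref{variations} and Lemma \ref{lem21} we get
\begin{equation}\label{L}
\begin{aligned}
\cL_1V&=u_b\p_0q+\dip v, & \cL_2V&=\p_0v+\nabla'\hat p/j,\\
\cL_3V&=\p_0\hat s, & \cL_4V&=\p_0\hat E+2\mu(B-\hat p/\rho_b),\\
\cL_5V&=\hat U|_{\M_0}-(a_1\varphi,a_2\varphi,a_3\varphi,\kappa\nabla'\varphi),\quad & \cL_6V&=\hat p|_{\M_1},
\end{aligned}
\end{equation}
where the constants $a_i$ are determined by \eqref{linRH}.

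\subsection{The Fredholm property}

We use only the following facts of Schauder theory; see \cite[Theorems 6.14, 6.19, 8.32 and 8.34]{GT}.
\begin{itemize}
\item[(E1)] Let $a(y^0)$ be smooth and positive, $F\in C^{k-1,\alpha}(\M;\R^3)$ and $g\in C^{k,\alpha}(\p\M)$. Then the problem $\p_0(a\p_0w)+\Delta'w=\di F$, $w|_{\p\M}=g$, has a unique weak solution, and it lies in $C^{k,\alpha}(\M)$.
\item[(E2)] On $\T^2$, the operator $\Delta'-1:C^{k+1,\alpha}\to C^{k-1,\alpha}$ is bijective. If $\Delta'w=\dip F$ with $F\in C^{k-1,\alpha}$, then $w\in C^{k,\alpha}$.
\end{itemize}

\begin{lemma}\label{lem31}
$\cL:X_k\to Y_k$ is a Fredholm operator of index zero.
\end{lemma}

\begin{proof}
Put $a=(1-t)/j>0$. Let $\cL^\circ$ be obtained from $\cL$ by replacing $\cL_1V$ with $\dip v-a\p_0\hat p-\kappa\varphi$, and $a_1,a_2,a_3$ with $0$. By \eqref{vars}, the change in the first component is a combination of $\hat p,\hat s,\hat E,\p_0\hat s,\p_0\hat E,\varphi$ with smooth coefficients. It is bounded in $C^{k,\alpha}(\M)$. The change in the fifth component is bounded in $C^{k+1,\alpha}(\T^2)$. Each is one derivative better than $Y_k$ requires, so $\cL-\cL^\circ$ is compact. It suffices to show that $\cL^\circ$ is bijective.

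Once $\hat p$ is known, $\hat s$ and then $\hat E$ solve linear ordinary differential equations in $y^0$, with sources and initial values in $C^{k,\alpha}$. They are uniquely determined, and lie in $C^{k,\alpha}(\M)$ together with $\p_0\hat s$ and $\p_0\hat E$. The remaining equations are
\begin{equation}\label{model}
\begin{cases}
\dip v-a\p_0\hat p-\kappa\varphi=f,\qquad \p_0v+\nabla'\hat p/j=R&\text{in }\M,\\
\hat p=g_0,\qquad v=\kappa\nabla'\varphi+g&\text{on }\M_0,\\
\hat p=g_1&\text{on }\M_1,
\end{cases}
\end{equation}
with $f\in C^{k-1,\alpha}(\M)$, $R\in Z_k$ and $g_0,g_1,g\in C^{k,\alpha}(\T^2)$.

\emph{Uniqueness.} Differentiate the first equation in $y^0$, restrict it to $\M_0$, and integrate the second equation. This gives, respectively,
\begin{gather}
\p_0(a\p_0\hat p+f)=\dip(R-\nabla'\hat p/j),\qquad \hat p|_{\M_0}=g_0,\quad \hat p|_{\M_1}=g_1,\label{m1}\\
\kappa(\Delta'-1)\varphi=(a\p_0\hat p+f)|_{\M_0}-\dip g,\label{m2}\\
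v=\kappa\nabla'\varphi+g+I(R-\nabla'\hat p/j).\label{m3}
\end{gather}
By (E1) and (E2), these determine in turn $\hat p\in C^{k,\alpha}(\M)$, $\varphi\in C^{k+1,\alpha}(\T^2)$ and $v\in C^{k-1,\alpha}(\M)$.

\emph{Existence.} Define $\hat p,\varphi,v$ by \eqref{m1}--\eqref{m3}. Test \eqref{m1} against smooth functions of $y'$ and integrate in $y^0$. This shows that, in distributions on each cross-section,
\[
\dip I(R-\nabla'\hat p/j)=(a\p_0\hat p+f)-(a\p_0\hat p+f)|_{\M_0}.
\]
Together with \eqref{m2} and \eqref{m3}, we obtain
\[
\dip v=a\p_0\hat p+f+\kappa\varphi,\qquad \p_0v=R-\nabla'\hat p/j,\qquad \curl v=\curl g+\curl IR .
\]
So \eqref{model} holds, and it remains to show that $v\in C^{k,\alpha}(\M)$. All three right sides lie in $C^{k-1,\alpha}(\M)$, the last one because $R\in Z_k$. By continuity in $y^0$, the formulas for $\dip v$ and $\curl v$ hold on $\M_0$ and $\M_1$ as well. The identity
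\[
\Delta'v=\nabla'\dip v+(-\p_2,\p_1)\curl v
\]
and (E2) then give $v|_{\p\M}\in C^{k,\alpha}$. The same identity shows that each component of $\p_0^2v+\Delta'v$ is the divergence of a $C^{k-1,\alpha}(\M)$ field. By (E1), this Poisson equation has a solution $\tilde v\in C^{k,\alpha}(\M)$ with the boundary values of $v$. The difference $v-\tilde v$ is continuous, harmonic by Weyl's lemma, and zero on $\p\M$. Hence $v=\tilde v$.
\end{proof}

\subsection{The S-Condition}

For $m\in\Z^2$, let $(q_m,P_m)$ solve the following linear Cauchy problem on $[r_b,L]$:
\begin{equation}\label{ode}
\begin{cases}
\dfrac{\dd}{\dd y^0}(u_b\dot q_m)=\dfrac{|m|^2u_b}{1-t}P_m,\qquad \dot P_m=\dot q_m+\dfrac{\mu}{1-t}(2q_m-\mu K),\\[8pt]
q_m(r_b)=0,\qquad \dot q_m(r_b)=|m|^2,\qquad P_m(r_b)=\mu(1-K).
\end{cases}
\end{equation}

\begin{definition}\label{defS}
$U_b$ satisfies the \emph{S-Condition} if $P_m(L)\ne0$ for all $m\in\Z^2$.
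\end{definition}

\begin{lemma}\label{lem32}
If the S-Condition holds, then $\cL:X_k\to Y_k$ is an isomorphism. If $P_m(L)=0$, then $(0,\dots,0,\cos(m\cdot y'))$ is not in the range of $\cL$.
\end{lemma}

\begin{proof}
Let $V\in X_k$ satisfy $\cL_iV=0$ for $i\le5$. Then $\p_0\sigma=0$. From $\cL_4V=0$ and \eqref{back},
\[
\p_0B=-2\mu B-\frac{2\mu u_b^2P}{1-t}+\frac{\mu u_b^2\sigma}{1-t}.
\]
Using \eqref{back} again, and $P+B/u_b^2=q+\sigma$, we find
\begin{equation}\label{Pq}
\p_0(P-q)=-\p_0\frac{B}{u_b^2}=\frac{\mu}{1-t}\Big(\frac{2B}{u_b^2}+2P-\sigma\Big)=\frac{\mu}{1-t}(2q+\sigma).
\end{equation}
Fix $m$, and let $\langle\cdot\rangle$ denote the $m$-th Fourier coefficient in $y'$. The equations $\cL_1V=0$ and $\cL_2V=0$ give
\[
u_b\p_0\langle q\rangle=-\langle\dip v\rangle,\qquad -\p_0\langle\dip v\rangle=-\frac{|m|^2}{j}\langle\hat p\rangle=\frac{|m|^2u_b}{1-t}\langle P\rangle .
\]
Put $z=\kappa\langle\varphi\rangle/u_b(r_b)$. By \eqref{linRH}, at $y^0=r_b$ we have
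\[
\langle q\rangle=0,\qquad \p_0\langle q\rangle=|m|^2z,\qquad \langle P\rangle=\mu(1-K)z,\qquad \langle\sigma\rangle=-\mu Kz .
\]
Comparing these relations and \eqref{Pq} with \eqref{ode}, we conclude that $\langle q\rangle=zq_m$ and $\langle P\rangle=zP_m$. In particular $\langle\hat p\rangle(L)=0$ if $P_m(L)=0$, which proves the second assertion.

If $P_m(L)\ne0$ and also $\cL_6V=0$, then $z=0$. So $\langle\varphi\rangle,\langle q\rangle,\langle\sigma\rangle,\langle P\rangle$ vanish, and then so does $\langle v\rangle$, by $\cL_2V=0$ and $\cL_5V=0$. Under the S-Condition $\cL$ is therefore injective, and Lemma \ref{lem31} shows that it is an isomorphism.
\end{proof}

The next lemma is not needed for Theorem \ref{thm}, but it makes the hypothesis easy to check.

\begin{lemma}\label{lem33}
With $\mathcal D$ as in \eqref{D}, the S-Condition holds if $\mathcal D>0$ and fails if $\mathcal D=0$.
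\end{lemma}

\begin{proof}
For $m=0$ we have $q_0=0$ and $\dot P_0=-\mu^2K/(1-t)<0$. The equation for $t$ in \eqref{back} gives $P_0(L)=\mu\mathcal D$. Suppose $\mathcal D>0$, so that $P_0>0$ on $[r_b,L]$. As long as $P_m\ge0$, the first equation in \eqref{ode} gives $\dot q_m\ge0$ and $q_m\ge0$, and the second then gives $P_m\ge P_0$. Hence $P_m$ never reaches zero.
\end{proof}

For example, if $\gamma=1.4$ and the Mach number just ahead of the shock is at most $4.4$, then $t(r_b)>0.181$. In this case \eqref{K} gives $\mathcal D>0$ for every $t(L)<1$.

\section{Stability of the transonic shock solution}\label{sec4}

\subsection{The iteration mapping}

Assume the S-Condition and \eqref{data}, with $k\ge2$. For $l\in\{1,k\}$, write $\norm\cdot_l$ for the norm of $V$ in $X_l$ and of $G$ in $C^{l,\alpha}$. We choose these norms so that $\norm\cdot_1\le\norm\cdot_k$. By Lemma \ref{lem32},
\[
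\mathcal N(V,G)=V-\cL^{-1}\F(V,G)
\]
is smooth near $(0,0)$ for both values of $l$, with $\mathcal N(0,0)=0$ and $D_V\mathcal N(0,0)=0$. By the mean value inequality there are $\delta,C_1>0$ such that
\begin{equation}\label{N}
\|\mathcal N(V,G)-\mathcal N(\tilde V,\tilde G)\|_l\le\tfrac14\|V-\tilde V\|_l+C_1\|G-\tilde G\|_l
\end{equation}
whenever all four arguments have $\norm\cdot_l\le\delta$.

Each component of $\mathcal G(V)$ in \eqref{G} is the restriction to an end of $\M$ of $f\circ\Phi$, where $\norm f_{C^{k,\alpha}}\le\varepsilon$. Moreover,
\[
f\circ\Phi-f\circ\tilde\Phi=\int_0^1Df\big(\tilde\Phi+\tau(\Phi-\tilde\Phi)\big)\,\dd\tau\cdot(\Phi-\tilde\Phi),
\]
and $Df\in C^{1,\alpha}$ because $k\ge2$. So by \eqref{smooth}, after decreasing $\delta$, there is a constant $C_2$ such that
\begin{equation}\label{Gest}
\begin{aligned}
\norm{\mathcal G(V)}_l&\le C_2\varepsilon&&\text{if }\norm V_l\le\delta,\\
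\|\mathcal G(V)-\mathcal G(\tilde V)\|_1&\le C_2\varepsilon\|V-\tilde V\|_1&&\text{if }\norm V_1,\|\tilde V\|_1\le\delta .
\end{aligned}
\end{equation}
We set $\mathcal T(V)=\mathcal N(V,\mathcal G(V))$. Its fixed points are exactly the solutions of Problem (T1).

\subsection{Proof of Theorem \ref{thm}(i)}

Choose $\varepsilon_0$ so that $C_2\varepsilon_0\le\delta$ and $2C_1C_2\varepsilon_0\le\min\{\delta,\frac12\}$. Let
\[
\mathcal B=\{V\in X_k:\ \norm V_k\le2C_1C_2\varepsilon\}.
\]
By \eqref{N} and \eqref{Gest} with $l=k$, $\mathcal T$ maps $\mathcal B$ into itself. By the same estimates with $l=1$, it has Lipschitz constant at most $\frac12$ on the ball $\{\norm V_1\le\delta\}$ of $X_1$. This ball contains $\mathcal B$, and $\mathcal B$ is closed in $X_1$ by the Arzel\`a--Ascoli theorem. So $\mathcal T$ has a fixed point in $\mathcal B$, and no other fixed point with $\norm V_1\le\delta$.

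By Lemma \ref{lem22}(a), the fixed point gives a solution of Problem (T) satisfying \eqref{est}. By Lemma \ref{lem22}(b), if $\delta_0$ is small, every solution satisfying \eqref{uniq} comes from a fixed point with $\norm V_1\le\delta$. It is therefore the one just constructed. Decreasing $\varepsilon_0$ so that \eqref{est} implies \eqref{uniq} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm}(ii)}

Let $P_m(L)=0$, and take $U^-=U_b^-$ and $p_1=p_b(L)+\varepsilon\cos(m\cdot x')$. Suppose that for all small $\varepsilon$ there is a solution for which the left side of \eqref{uniq} is $O(\varepsilon)$. Lemma \ref{lem22}(b) gives $V_\varepsilon=O(\varepsilon)$ in $X_1$ with $\F(V_\varepsilon,\mathcal G(V_\varepsilon))=0$. Here $\mathcal G(V_\varepsilon)=(0,\varepsilon\cos(m\cdot y'))+O(\varepsilon^2)$ in $C^{1,\alpha}$. Since $\F$ is smooth,
\[
\cL(V_\varepsilon/\varepsilon)=(0,\dots,0,\cos(m\cdot y'))+O(\varepsilon)\qquad\text{in }Y_1 .
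\]
The range of $\cL$ is closed by Lemma \ref{lem31}, so it contains $(0,\dots,0,\cos(m\cdot y'))$. This contradicts Lemma \ref{lem32}. \qed

\appendix
\section{Why two hypotheses have to be corrected}

References to \cite{YZ} are to its arXiv text.

\subsection{The printed S-Condition}\label{appS}

In \cite[\S2.6]{YZ}, the condition $[E]=0$ is entered as $\hat E=E^--E_b^-$. This leaves out $E_b^-(\psi)-E_b^+(\psi)$, which is the first-order term in the third equation of \eqref{linRH0}. The following backgrounds satisfy the resulting condition and are not stable.

Take $\gamma=9/4$, and fix $\mu$, $p_b(r_b)$, $\rho_b(r_b)$ and a small $r_b>0$. Let $t(r_b)\uparrow12/25$. This value exceeds the strong-shock limit $(\gamma-1)/(2\gamma)$, and $K\uparrow1$ by \eqref{K}. Choose $L$ so that $\mathcal D=0$; then $L-r_b\downarrow0$. By Lemma \ref{lem33} and Theorem \ref{thm}(ii), the conclusion of \cite[Theorem 1.1]{YZ} fails for these backgrounds.

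We now use the notation $e_i,b,\mu_i,\gamma_i$ of \cite{YZ}. The printed condition requires $w(L)\ne0$ for every $m$, where $w$ is the solution of \cite[(3.4)]{YZ} and the first condition in \cite[(3.5)]{YZ}, normalized by $w(r_b)=-\mu_2$:
\begin{gather*}
(1-t)\ddot w=e_2\dot w+(e_3+|m|^2)w+e_4\int_{r_b}^{y^0}bw\,\dd\tau-\mu_2e_5,\\
\dot w(r_b)=\frac{|m|^2}{\mu_0\mu_5}+\gamma_1\mu_2 .
\end{gather*}
Here $\mu_0\mu_5>0$, and the formulas of \cite[\S\S2.4.3--2.4.5]{YZ} give, at $r_b$,
\begin{gather*}
\mu_2=-\frac{\mu j\kappa(1-K)}{1-t},\qquad \mu_4=-\mu(\gamma-1)\kappa u_b^-\rho_b^{1-\gamma},\\
\gamma_1\mu_2=\gamma_0\mu_2-\frac{\mu\rho_b^\gamma}{(1-t)^2}\Big(t+\frac2{\gamma-1}\Big)\mu_4 .
\end{gather*}
(The constant $\gamma_1$ is read off from the terms $G_3$ and $G_4$ there.) Along our family, $\gamma_0,e_2,e_3,e_4,b$ and $\mu_2e_5$ stay bounded, and $\mu_2\uparrow0$. So eventually $w(r_b)>0$ and $\dot w(r_b)\ge c_0>0$, with $c_0$ independent of $m$.

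Suppose that $\dot w$ has a first zero $r\le L$, and let $A=\max_{[r_b,r]}\dot w\ge c_0$. On $[r_b,r]$ we have $0<w\le CA$. Hence $\ddot w\ge-CA$ there, with $C$ independent of $m$. It follows that $A\le CA(L-r_b)$, which is impossible when $L-r_b$ is small. Thus $w$ is increasing and $w(L)>0$ for every $m$, so the printed condition holds.

\subsection{The $C^4$ estimate of the supersonic flow}\label{appW}

The failure of this estimate is an instance of the classical focusing effect for the wave equation \cite{Littman}. Suppose that
\[
\norm{U^--U_b^-}_{C^4([0,r_b/2]\times\T^2)}\le C\norm{U_0^--U_b^-(0)}_{C^4(\T^2)}
\]
whenever the entry data are smooth and the right side is small. Letting the amplitude of the data tend to zero, we get the same estimate for the system linearized at $U_b^-$.

Apply it to the data $(\ell^4f(x'/\ell),0,0,0,0)$, with $f\in C_c^\infty(\R^2)$. Put $x=\ell z$, divide the solution by $\ell^4$, and let $\ell\to0$. By the energy estimates, the rescaled solutions converge locally in $C^4$ to the solution of the system with coefficients frozen at $x^0=0$ and no lower-order terms. If $M>1$ is the Mach number at the entry, the limiting pressure $\Pi$ solves
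\[
(M^2-1)\p_0^2\Pi=\Delta'\Pi,\qquad \Pi=f,\quad \p_0\Pi=0\quad\text{at }z^0=0,
\]
and it satisfies $|\Delta'^2\Pi|\le C\sup|D^4f|$. If $f$ is a function of $\varrho=|z'|$ supported in $\varrho<1$, Poisson's formula gives
\[
\Delta'^2\Pi\big(\sqrt{M^2-1},0\big)=-\int_0^1(\Delta'^2f)\,\varrho\,(1-\varrho^2)^{-3/2}\,\dd\varrho .
\]
Take $f=\eta^4\chi((1-\varrho)/\eta)$, where $\chi\in C_c^\infty((1,2))$ is nonnegative and not zero. As $\eta\to0$, $\sup|D^4f|$ stays bounded, while the integral is asymptotic to
\[
2^{-3/2}\eta^{-1/2}\int\chi^{(4)}(\tau)\,\tau^{-3/2}\,\dd\tau=c_1\eta^{-1/2}\int\chi(\tau)\,\tau^{-11/2}\,\dd\tau,\qquad c_1>0 .
\]
This tends to infinity, a contradiction.

\end{document}
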